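\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{}{0pt}{}[.\ \ ]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lead}{{\rm lead}}

\begin{document}

\title{\Large\bfseries An elementary construction of the current kernel\\
for relativistic compressible fluids}
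\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Floch and LeFloch on the
\emph{fundamental kernel of spacetime currents} for the relativistic Euler
equations with a general pressure law. Both components of the kernel are encoded
in a single real function, which solves a transport equation with reflection. We
obtain this function in $L^1$ from the explicit polytropic solution by \emph{one
Duhamel formula}, which also gives its support and its sign. A Volterra identity
then yields strict positivity and the behavior at the edge of the support, and a
corrected energy yields the Fourier decay. No Bessel function, asymptotic basis,
or compactness argument is needed. All conclusions of the theorem are recovered,
and the boundary asymptotics are shown to hold \emph{pointwise} for every
adiabatic exponent $\gamma>1$.
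\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Currents of relativistic fluids}

\subsubsection{The current equations}

We consider a perfect fluid moving in one spatial direction of Minkowski
spacetime, with mass-energy density $\mu\geq0$, rapidity $v\in\RR$, and pressure
$p=p(\mu)$. The inverse speed of light $\eps\in(0,1]$ is fixed, and we write
\[
h=\mu+\eps^2p,\qquad c=\eps\sqrt{p'}.
\]
A \emph{spacetime current}, or entropy pair, is a vector depending on $(\mu,v)$
whose divergence vanishes along smooth Euler flows. In the orthonormal frame
$\overline u=(\cosh v,\sinh v)$, $\overline u^\perp=(\sinh v,\cosh v)$ carried by
the fluid, the currents $\alpha\,\overline u+\beta\,\overline u^\perp$ are
described by the linear system
\be\label{eq:system}
h\,\del_\mu\alpha=\alpha+\del_v\beta,\qquad
h\,\del_\mu\beta=c^2(\beta+\del_v\alpha).
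\ee
This system is singular at the vacuum $\mu=0$. The currents that vanish there are
generated, by convolution in $v$, from one solution issued from a Dirac mass,
called the \emph{weak kernel}.

\subsubsection{Main purpose}

Le Floch and LeFloch~\cite[Theorem~2.2]{LL} constructed this kernel for general
pressure laws and at all densities. They also determined its Fourier decay, its
boundary behavior, and its sign. Their argument starts from a second-order
equation in Fourier variables, which is compared with a Bessel equation and
continued to large density. The support, the boundary profile, the flux component
$\beta$, and the positivity each require a further argument; see
\cite[Sections~7--10]{LL}. Our aim is to reach the same conclusions by a shorter
route, using no result from~\cite{LL}.

\subsection{Main contributions}

With the acoustic distance $y$ as time variable, we reduce \eqref{eq:system} to
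the scalar equation
\be\label{eq:scalar}
(\del_y+\del_v)f=\Lambda(y)\,(\check f-f),\qquad \check f(y,v):=f(y,-v).
\ee
The pressure enters only through the \emph{switching rate} $\Lambda$. Near the
vacuum, this rate is an integrable perturbation of $a/y$, for a constant $a>1/2$.
The proof then has three parts.
\begin{itemize}
\item The evolution \eqref{eq:scalar} is bounded in $L^1$, uniformly down to the
vacuum, and the rate $a/y$ has an explicit solution. Duhamel's formula therefore
defines the kernel (Section~\ref{sec:construction}).
\item In null coordinates, the kernel at a point is a weighted integral of itself
over a rectangle. This gives continuity, strict positivity, and the boundary
profile (Section~\ref{sec:physical}).
\item The Fourier transform of $f$ solves one first-order equation, which has an
almost conserved energy. This gives the decay of $\alpha$ and $\beta$ together
(Section~\ref{sec:fourier}).
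\end{itemize}
The closest earlier works, and the ideas we take from them, are as follows.
\begin{itemize}
\item The polytropic kernel is classical~\cite{DiPerna,LPT}. Chen and
LeFloch~\cite{CL1,CL2} treated general non-relativistic pressure laws by
perturbation of that kernel, and Chen and Schrecker~\cite{CS} extended their
method to relativistic flows.
\item The rate $\Lambda$ and the two-component form of \eqref{eq:scalar} appear in
the proof of positivity in~\cite[Proposition~9.4]{LL}. There the rate is truncated,
and a limit obtained by compactness is identified with the kernel built
previously. Integration along characteristics is used in
\cite[Proposition~10.3]{LL} to pass from the profile of $\alpha$ to that of
$\beta$. What is new here is that the whole theorem is derived from
\eqref{eq:scalar}.
\item For $\Lambda\geq0$, the equation \eqref{eq:scalar} describes the telegraph
process of Goldstein and Kac~\cite{Goldstein,Kac}. The law of this process for the
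rate $a/y$ is known explicitly~\cite{FvK,GO}. Related positivity results form part
of the theory of Sturm--Liouville hypergroups, where one also approximates by
starting away from the singular endpoint; see~\cite{SGY} and its references.
\item Splitting a coefficient into an integrable part and a part of bounded
variation goes back to Weidmann; see~\cite{Simon}. Energies with a cross term, and
the separation of zones at $y|\xi|\simeq1$, are standard for damped wave
equations; for the latter see~\cite{Wirth}.
\end{itemize}

\subsection{Organization of this paper}

Section~\ref{sec:main} contains the assumptions and the theorem. We derive
\eqref{eq:scalar} in Section~\ref{sec:reduction}, and carry out the three parts
above in Sections~\ref{sec:construction} to~\ref{sec:fourier}. The properties of
$\Lambda$ are verified in Appendix~\ref{app}. The other topics of~\cite{LL}
(strong kernels, quasi-currents, representation and convexity of currents) are not
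revisited.

\section{Main results}\label{sec:main}

\subsection{Equations of state}

We adopt the assumptions of~\cite{LL}, which bear on $p$ and on the coefficient
$B:=\mu^2c^2/h^2$.

\begin{definition}\label{def:adm}
The pressure law is \emph{admissible} when the following conditions hold.
\begin{itemize}
\item {\bf Hyperbolicity.} One has $p\in C^3((0,\infty))\cap C^1([0,\infty))$,
$p(0)=0$, $0\leq p'<\eps^{-2}$, and $p'>0$ for $\mu>0$. Moreover,
$0<\liminf_{\mu\to\infty}p/\mu\leq\sup p/\mu<\eps^{-2}$.
\item {\bf Vacuum.} For some $\gamma>1$ and $\kappa_0,\mu_0>0$, one has
$B=\eps^2\kappa_0\mu^{\gamma-1}(1+r_-)$ on $(0,\mu_0]$, where $r_-\to0$ as
$\mu\to0$ and $r_-',\,\mu r_-''\in L^1(0,\mu_0)$.
\item {\bf Large density.} For some $c_\infty=\eps k_\infty\in(0,1)$ and
$\mu_1>0$, one has $B=B_\infty(1+r_+)$ on $[\mu_1,\infty)$, where
$B_\infty:=c_\infty^2/(1+c_\infty^2)^2$, $r_+\to0$ as $\mu\to\infty$, and
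$r_+',\,\mu r_+''\in L^1(\mu_1,\infty)$.
\end{itemize}
\end{definition}

For the sign of the kernel only, we need the \emph{genuine nonlinearity condition}
\be\label{eq:GN}
G_{\rm N}:=\eps^2hp''+2c^2(1-c^2)>0\qquad(\mu>0).
\ee
The \emph{acoustic distance} is $k(\mu):=\int_0^\mu(c/h)$, and
$k_{\min}:=\min(k,1)$. We also set
\[
\theta:=\frac{\gamma-1}2,\qquad \lambda:=\frac{3-\gamma}{2(\gamma-1)},\qquad
a:=\lambda+1=\frac{1+\theta}{2\theta},\qquad
\xi_\infty:=\frac{1-c_\infty^2}{2c_\infty},
\]
so that $a>1/2$ and $B_\infty(1+\xi_\infty^2)=1/4$. The boundary profile will
involve the constants
\[
Z:=\int_{-1}^1(1-s^2)^\lambda\,ds,\qquad
m_0:=\theta\Bigl(\frac{\eps\sqrt{\kappa_0}}\theta\Bigr)^{1-2a},\qquad
c_*:=\frac{\sqrt{m_0}}Z.
\]

\subsection{The fundamental kernel}

We write $\widehat f(\xi)=\int e^{-i\xi v}f(v)\,dv$. Constants may depend on $p$,
on $\eps$, and on the indicated parameters, but never on $\mu$ or $\xi$.

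\begin{definition}
A \emph{weak kernel} is a continuous map
$\mu\in[0,\infty)\mapsto(\alpha,\beta)\in\mathcal D'(\RR)^2$ which is supported in
the acoustic cone $|v|\leq k(\mu)$, solves \eqref{eq:system} for $\mu>0$, and
satisfies
\be\label{eq:vacuum}
\alpha\to0,\qquad\beta\to0,\qquad\del_\mu\alpha\to\delta_0
\qquad\text{in $\mathcal D'(\RR)$ as $\mu\to0$.}
\ee
\end{definition}

\begin{theorem}[Existence and properties of the weak kernel]\label{thm}
For every admissible pressure law, the following statements hold.
\begin{itemize}
\item[\rm(i)] \emph{Existence.} There is exactly one weak kernel. Its components
belong to $C([0,\infty);L^1)$, hence to $C([0,\infty);H^{-1})$, and they are
continuous functions in the open cone $|v|<k(\mu)$.

\item[\rm(ii)] \emph{Global bounds.} For $\mu>0$, $\xi\in\RR$, and
$0\leq\ell<\lambda+1/2$, one has
\be\label{eq:global}
|\widehat\alpha|+|\widehat\beta|\leq\frac{C\mu}{(1+k_{\min}|\xi|)^{\lambda+1}},
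\qquad
\|\alpha\|_{H^\ell}+\|\beta\|_{H^\ell}\leq C_\ell\,\mu\,k_{\min}^{-\ell-1/2}.
\ee
For $\mu\geq1$ and $\delta,\eta>0$, one has moreover
\begin{align}
|\widehat\alpha|+|\widehat\beta|&\leq C_\delta\sqrt\mu\,(1+\xi^2)^{-a/2}\,
\mu^{\sqrt{(1/4-(1+\xi^2)B_\infty)_+}+\delta},&&\xi\in\RR,\label{eq:large}\\
|\widehat\alpha|+|\widehat\beta|&\leq C_\eta\sqrt\mu\,(1+\xi^2)^{-a/2},
&&|\xi|\geq\xi_\infty+\eta.\label{eq:super}
\end{align}
In particular, for $\mu\geq1$ the factor $\mu$ in both bounds \eqref{eq:global}
may be replaced by $C_\delta\,\mu^{1/(1+c_\infty^2)+\delta}$.

\item[\rm(iii)] \emph{Boundary profile.} Define, inside the cone,
\[
\alpha_\lead:=c_*\,k^{-\lambda}(k')^{-1/2}(k^2-v^2)^\lambda,\qquad
\beta_\lead:=-c\,\frac vk\,\alpha_\lead,
\]
and extend these functions by zero. Then
$R:=|\alpha-\alpha_\lead|+|\beta-\beta_\lead|$ satisfies
\be\label{eq:pointwise}
R(\mu,v)=o\bigl((k-|v|)^\lambda\bigr)\qquad\text{as }|v|\nearrow k(\mu).
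\ee
Consequently, $r^{-\lambda}R(\mu,\pm(k-r\,\cdot))\to0$ in $L^2$ of every bounded
interval as $r\to0^+$. Both limits are uniform for $\mu$ in compact subsets of
$(0,\infty)$.

\item[\rm(iv)] \emph{Positivity.} Under the condition \eqref{eq:GN}, the functions
$\alpha$ and $c\alpha\pm\beta$ are non-negative, and they are positive in the open
cone. The vector $\chi=\alpha\,\overline u+\beta\,\overline u^\perp$ is therefore
future timelike there.
\end{itemize}
\end{theorem}

This contains Theorem~2.2 of~\cite{LL}, including the frequency-dependent bounds
to which that theorem refers. The pointwise limit \eqref{eq:pointwise} is obtained
in~\cite{LL} for $\gamma<3$ only. Our proof also needs less regularity: it applies
to $p\in C^2((0,\infty))$, it uses $r_-''$ only to ensure that $\mu r_-'\to0$, and
it does not use $r_+''$.

\section{Reduction to a scalar equation}\label{sec:reduction}

\subsubsection{The switching rate}

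Let $N(\mu)$ be the particle density, defined by $N'/N=1/h$ and $N/\mu\to1$ at the
vacuum. We use the variable $y=k(\mu)$, so that $\del_y=(h/c)\del_\mu$, and we set
\[
A:=N^2k'=\frac{N^2c}h,\qquad\Lambda:=\del_y\log\sqrt A.
\]
Here $k'$ always stands for $dk/d\mu$. Since $h'=1+c^2$ and $2cc'=\eps^2p''$, we
find
\be\label{eq:rate}
2\Lambda=\frac{1-c^2}c+\frac{hc'}{c^2}=\frac{G_{\rm N}}{2c^3}.
\ee
Hence \eqref{eq:GN} means that $\Lambda>0$. The next statement, proved in
Appendix~\ref{app}, collects what we need about the pressure.

\begin{proposition}[Structure of the rate]\label{prop:rate}
The function $k$ is a bijection of $(0,\infty)$, with
$k\sim\sqrt{B_\infty}\log\mu$ at infinity. One has $N\leq\mu\leq h\leq2\mu$. At
the vacuum, $c\to0$, $h/\mu\to1$, and $A/y^{2a}\to m_0$. Finally,
$\Lambda=b+q$ on $(0,\infty)$, where:
\begin{itemize}
\item $b$ is positive and $C^1$, with $b=a/y$ on $(0,1]$, $b'\in L^1(1,\infty)$,
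and $b\to\xi_\infty$ at infinity;
\item $q$ is continuous, with $q\in L^1(0,\infty)$ and $yq(y)\to0$ as $y\to0$.
\end{itemize}
\end{proposition}

In particular, on each bounded interval $(0,Y]$ there are constants $L$ and $C$
such that
\be\label{eq:local}
|\Lambda(y)|\leq L/y,\qquad C^{-1}y^a\leq\sqrt{A(y)}\leq Cy^a.
\ee

\subsubsection{One unknown for both components}

With $S:=\sqrt A\,f$, the equation \eqref{eq:scalar} takes the form
\be\label{eq:S}
(\del_y+\del_v)S=\Lambda\check S.
\ee

\begin{lemma}[Reconstruction of the current]\label{lem:reduction}
If $f$ solves \eqref{eq:scalar} for $y>0$, then the system \eqref{eq:system} is
solved by
\be\label{eq:ab}
\alpha:=N\,\frac{\check f+f}2=\frac{\check S+S}{2\sqrt{k'}},\qquad
\beta:=cN\,\frac{\check f-f}2=c\,\frac{\check S-S}{2\sqrt{k'}}.
\ee
\end{lemma}

\begin{proof}
The even and odd parts of $f$ are $U=\alpha/N$ and $W=-\beta/(cN)$. The even and
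odd parts of \eqref{eq:scalar} read $U_y+W_v=0$ and $(AW)_y+AU_v=0$. Since
$AW=-N\beta/h$, we compute
\[
U_y+W_v=\frac{h\alpha_\mu-\alpha-\beta_v}{cN},\qquad
(AW)_y+AU_v=-\frac N{ch}\bigl(h\beta_\mu-c^2\beta-c^2\alpha_v\bigr).\qedhere
\]
\end{proof}

\section{Construction of the weak kernel}\label{sec:construction}

\subsection{Existence}

\subsubsection{The evolution away from the vacuum}

For $0<\tau\leq y$, integration along characteristics turns \eqref{eq:S} into
\be\label{eq:mild}
S(y,v)=S(\tau,v-y+\tau)+\int_\tau^y\Lambda(t)\,S(t,y-t-v)\,dt.
\ee
Given $S(\tau)\in L^1$, Picard iteration provides a unique solution, continuous in
$y$ with values in $L^1$. Indeed, the $j$-th term of the series has norm at most
$\|S(\tau)\|_{L^1}(\int_\tau^y|\Lambda|)^j/j!$. We denote by
$T(y,\tau):f(\tau)\mapsto f(y)$ the resulting solution operator of
\eqref{eq:scalar}. Since $\sqrt{A(y)/A(\tau)}=\exp\int_\tau^y\Lambda$ and
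$|\Lambda|-\Lambda\leq2|q|$, we have
\be\label{eq:T}
\|T(y,\tau)\|_{L^1\to L^1}\leq\exp\int_\tau^y(|\Lambda|-\Lambda)
\leq M:=e^{2\|q\|_{L^1}}.
\ee
The point is that $M$ \emph{does not depend on $\tau$}. The series also shows that
$T(y,\tau)$ maps functions supported in $[-\tau,\tau]$ to functions supported in
$[-y,y]$, and that it preserves non-negativity when $\Lambda\geq0$. By
\eqref{eq:scalar}, it preserves the integral in $v$.

\subsubsection{The polytropic solution}

Consider the probability density
\be\label{eq:f0}
f_0(y,v):=\frac{(y+v)^a(y-v)^{a-1}}{Z\,y^{2a}}\quad\text{for }|v|<y,\qquad
f_0:=0\quad\text{otherwise.}
\ee
Since $a>0$, it is locally absolutely continuous along each line
$y-v=\text{const}\neq0$, and
\[
(\del_y+\del_v)f_0=\Bigl(\frac{2a}{y+v}-\frac{2a}y\Bigr)f_0
=\frac ay\Bigl(\frac{y-v}{y+v}-1\Bigr)f_0=\frac ay\,(\check f_0-f_0).
\]
Thus, for $y\leq1$, the function $f_0$ solves \eqref{eq:scalar} up to the source
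term $-q(\check f_0-f_0)$.

\begin{proposition}[The solution issued from the vacuum]\label{prop:f}
For every $y>0$, the limit $f(y):=\lim_{\tau\to0}T(y,\tau)f_0(\tau)$ exists in
$L^1$. It solves \eqref{eq:scalar}, is supported in $[-y,y]$, and satisfies
\be\label{eq:f}
\int f(y)\,dv=1,\qquad\|f(y)\|_{L^1}\leq M,\qquad
\lim_{y\to0}\|f(y)-f_0(y)\|_{L^1}=0.
\ee
If $\Lambda\geq0$, then $f\geq0$.
\end{proposition}

\begin{proof}
For $\tau\leq y\leq1$, Duhamel's formula gives
\[
T(y,\tau)f_0(\tau)=f_0(y)+\int_\tau^yq(t)\,T(y,t)\bigl(\check f_0(t)-f_0(t)\bigr)\,dt.
\]
The integrand has norm at most $2M|q(t)|$. Hence the limit exists, and
$\|f(y)-f_0(y)\|_{L^1}\leq2M\int_0^y|q|$. The identity
$T(y,\tau)=T(y,t)T(t,\tau)$ extends the convergence to all $y$ and gives
$f(y)=T(y,t)f(t)$. The remaining properties hold for $T(y,\tau)f_0(\tau)$ and pass
to the limit.
\end{proof}

We define $(\alpha,\beta)$ by \eqref{eq:ab}. This pair solves \eqref{eq:system}
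and is supported in the cone. Its components have $L^1$ norms at most $MN$ and
$McN$, so it extends continuously by zero at $\mu=0$. By \eqref{eq:f} and the
shrinking of the support, $f(y)\to\delta_0$ as $y\to0$. Therefore
$\alpha/h\to\delta_0$ and $\beta/h\to0$, and the first equation in
\eqref{eq:system} gives $\del_\mu\alpha\to\delta_0$. We have constructed a weak
kernel in $C([0,\infty);L^1)$.

\subsection{Uniqueness}

Let $(\alpha,\beta)$ be the difference of two weak kernels. The supports being
compact, we may fix $\xi$ and consider $u(\mu)=\widehat\alpha(\mu,\xi)$.
Eliminating $\widehat\beta$ from \eqref{eq:system}, we obtain
\[
u''=-(1+\xi^2)\,\mu^{-2}B\,u,\qquad u(0^+)=u'(0^+)=0.
\]
Since $|u(s)|\leq s\sup_{(0,s)}|u'|$, it follows that
\[
\sup_{(0,\mu)}|u'|\leq(1+\xi^2)\int_0^\mu\frac{B(s)}s\,ds\;\sup_{(0,\mu)}|u'|.
\]
The integral tends to zero with $\mu$. Hence $u$ vanishes near the vacuum, and
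then everywhere. Thus $\alpha=0$ and $\del_v\beta=0$, so that $\beta=0$ by compact
support.

\section{The kernel in physical variables}\label{sec:physical}

\subsection{A Volterra identity}

\subsubsection{Null coordinates}

The open cone is the quadrant $\rho,\sigma>0$ in the coordinates $\rho=(y+v)/2$
and $\sigma=(y-v)/2$, and the reflection $v\mapsto-v$ exchanges $\rho$ and
$\sigma$. We set
\[
\Phi(\rho,\sigma):=S(y,v),\qquad
\Psi(\rho,\sigma):=\Lambda(\rho+\sigma)\,\Phi(\rho,\sigma).
\]
Their polytropic counterparts come from $\sqrt{m_0}\,y^af_0$ and the rate $a/y$:
\be\label{eq:Phi0}
\Phi_0(\rho,\sigma)=2c_*(4\sigma)^\lambda\Bigl(\frac\rho{\rho+\sigma}\Bigr)^a,
\qquad\Psi_0=\frac a{\rho+\sigma}\,\Phi_0.
\ee
Recall that $y^{1-a}\Lambda\sqrt A\to a\sqrt{m_0}$ as $y\to0$. Integrating
\eqref{eq:f} in $y$ and using \eqref{eq:local}, we get
\be\label{eq:mass}
\iint_{\rho+\sigma<y}|\Psi|\leq C_Y\,y^a\quad(y\leq Y),\qquad
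\iint_{\rho+\sigma<y}|\Psi-\Psi_0|=o(y^a)\quad(y\to0).
\ee

\begin{lemma}[Integral representation]\label{lem:volterra}
The function $\Phi$ has a continuous representative in the open quadrant, and for
all $\rho,\sigma>0$ one has
\begin{align}
\Phi(\rho,\sigma)&=\int_0^\rho\Psi(\sigma,s)\,ds\label{eq:V1}\\
&=\int_0^\rho\!\!\int_0^\sigma\Lambda(\sigma+s)\,\Psi(s,t)\,dt\,ds.\label{eq:V2}
\end{align}
The same identities hold for $\Phi_0$ and $\Psi_0$, with $a/y$ in place of
$\Lambda$.
\end{lemma}

\begin{proof}
Since $\|S(t)\|_{L^1}\leq Ct^a$ and $|\Lambda(t)|\leq L/t$, we may let $\tau\to0$
in \eqref{eq:mild}, and the first term disappears. The integrand
$\Lambda(t)S(t,2\sigma-t)$ vanishes for $t<\sigma$, and equals $\Psi(\sigma,s)$
for $t=\sigma+s$. This proves \eqref{eq:V1} almost everywhere. Substituting
\eqref{eq:V1} into itself gives \eqref{eq:V2} almost everywhere.

By \eqref{eq:mass} and dominated convergence, the integral \eqref{eq:V2} is
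continuous for $\rho,\sigma>0$, and we take it as our representative. For almost
every $s$, the identity $\Phi(\sigma,s)=\int_0^\sigma\Psi(s,t)\,dt$ then holds for
all $\sigma$, both sides being continuous in $\sigma$. Inserting it in
\eqref{eq:V2} yields \eqref{eq:V1} at every point. For the polytropic solution,
one checks from \eqref{eq:Phi0} that
$\del_\rho\Phi_0(\rho,\sigma)=\Psi_0(\sigma,\rho)$ and $\Phi_0(0,\sigma)=0$.
\end{proof}

As $y\mapsto S(y)$ is continuous in $L^1$, this representative agrees with $S(y)$
on every slice. Part~(i) of Theorem~\ref{thm} is now proved.

\subsubsection{Positivity}

Assume \eqref{eq:GN}. Then $\Lambda>0$ and $f\geq0$, so that $\Psi\geq0$. The
rectangle in \eqref{eq:V2} contains the triangle $s+t<y_0:=\min(\rho,\sigma)$. The
integral of $\Psi$ over this triangle is $\frac12\int_0^{y_0}\Lambda\sqrt A\,dy>0$,
because $\int f\,dv=1$. Hence $\Phi>0$. By \eqref{eq:ab}, we have
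$c\alpha-\beta=cNf$ and $c\alpha+\beta=cN\check f$, so that
$|\beta|<c\alpha<\alpha$ in the open cone. This proves part~(iv).

\subsection{Behavior at the edge of the support}

Along a line $\sigma=\text{const}$ close to the boundary, the value of $\Phi$ is
acquired near the vacuum, where the polytropic solution is a good approximation.
The next proof makes this precise.

\begin{proposition}[Boundary limit]\label{prop:boundary}
As $\sigma\to0$, uniformly for $\rho$ in compact subsets of $(0,\infty)$, one has
\[
\Phi(\rho,\sigma)=\bigl(2c_*+o(1)\bigr)(4\sigma)^\lambda,\qquad
\Phi(\sigma,\rho)=O(\sigma^{\lambda+1}).
\]
\end{proposition}

\begin{proof}
We work with $0<\sigma\leq\rho\leq Y$, and take $L$ as in \eqref{eq:local} on
$(0,2Y]$. Constants may depend on $Y$.

\smallskip\noindent{\bf 1.} \emph{Mass in a boundary strip.}
Fix $\sigma$ and put $I(\rho):=\int_0^\sigma|\Phi(\rho,t)|\,dt$. By \eqref{eq:V1}
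and \eqref{eq:mass}, we have $I(\rho)\leq C(\rho+\sigma)^a$. For
$t\leq\sigma\leq s\leq Y$, the identity \eqref{eq:V1} gives
\be\label{eq:B1}
|\Phi(t,s)|\leq\int_0^t|\Psi(s,t')|\,dt'\leq\frac Ls\,I(s).
\ee
Using \eqref{eq:V1} once more, we deduce for $t\leq\sigma\leq\rho'\leq\rho$ that
\be\label{eq:B2}
|\Phi(\rho,t)-\Phi(\rho',t)|\leq\int_{\rho'}^\rho|\Psi(t,s)|\,ds
\leq L^2\int_{\rho'}^\rho\frac{I(s)}{s^2}\,ds.
\ee
We take $\rho'=\sigma$ and integrate in $t$, which gives
$I(\rho)\leq I(\sigma)+L^2\sigma\int_\sigma^\rho I(s)s^{-2}\,ds$. Gronwall's
inequality yields
\[
I(\rho)\leq e^{L^2}I(\sigma)\leq C\sigma^a.
\]
The bound on $\Phi(\sigma,\rho)$ now follows from \eqref{eq:B1}. Moreover,
\eqref{eq:B2} gives, with $C$ independent of $K$,
\be\label{eq:B3}
|\Phi(\rho,\sigma)-\Phi(K\sigma,\sigma)|\leq C\sigma^\lambda/K,
\qquad1\leq K\leq\rho/\sigma.
\ee

\noindent{\bf 2.} \emph{Comparison near the vacuum.}
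Fix $K\geq1$. For small $\sigma$, the identity \eqref{eq:V2} gives
\[
(\Phi-\Phi_0)(K\sigma,\sigma)=\int_0^{K\sigma}\!\!\int_0^\sigma
\Bigl(\Lambda(\sigma+s)\,(\Psi-\Psi_0)(s,t)+q(\sigma+s)\,\Psi_0(s,t)\Bigr)dt\,ds.
\]
On this rectangle, $|\Lambda(\sigma+s)|\leq L/\sigma$ and
$q(\sigma+s)=o(1/\sigma)$. By \eqref{eq:mass}, the integral is $o(\sigma^\lambda)$.
Together with \eqref{eq:Phi0} and \eqref{eq:B3}, this shows that
\[
\limsup_{\sigma\to0}\ \sup_{K\sigma\leq\rho\leq Y}
\Bigl|\frac{\Phi(\rho,\sigma)}{(4\sigma)^\lambda}-2c_*\Bigr|
\leq\frac CK+2c_*\Bigl(1-\Bigl(\frac K{K+1}\Bigr)^a\Bigr).
\]
We conclude by letting $K\to\infty$.
\end{proof}

As $v\nearrow k$, we have $\rho\to k$ and $4\sigma=(k^2-v^2)/\rho$. The
proposition therefore states that
\[
S=\bigl(2c_*+o(1)\bigr)k^{-\lambda}(k^2-v^2)^\lambda,\qquad
\check S=O\bigl((k-v)^{\lambda+1}\bigr).
\]
In view of \eqref{eq:ab}, this is \eqref{eq:pointwise} at $v=k$. The limit at
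$v=-k$ follows because $\alpha$ is even and $\beta$ is odd. Finally, $R$ vanishes
outside the cone, and $s^\lambda$ is square integrable near $s=0$ since
$\lambda>-1/2$. Hence \eqref{eq:pointwise} implies the stated convergence in
$L^2$, and part~(iii) is proved.

\section{Global Fourier estimates}\label{sec:fourier}

\subsection{A corrected energy}

Fix $\xi\in\RR$ and set $z(y):=\widehat S(y,\xi)$. Since $S$ is real, the
transform of $\check S$ is $\overline z$. Thus \eqref{eq:S} and \eqref{eq:ab} give
\be\label{eq:z}
z'=-i\xi z+\Lambda\overline z,\qquad
|\widehat\alpha|\leq\frac{|z|}{\sqrt{k'}},\qquad
|\widehat\beta|\leq\frac{c\,|z|}{\sqrt{k'}}.
\ee
By \eqref{eq:f} and \eqref{eq:local}, we already know that, for all $\xi$,
\be\label{eq:trivial}
|z(y)|\leq C_Y\,y^a\qquad(y\leq Y).
\ee

\begin{lemma}[Energy estimate]\label{lem:energy}
Suppose that $b\leq\vartheta|\xi|$ on $[y_0,\infty)$, with $y_0>0$ and
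$\vartheta\in(0,1)$. Then one has
\[
|z(y)|^2\leq\frac{2\,|z(y_0)|^2}{1-\vartheta}
\exp\Bigl(\frac1{1-\vartheta}\int_{y_0}^\infty
\Bigl(2|q|+\frac{|b'|}{|\xi|}\Bigr)\Bigr),\qquad y\geq y_0.
\]
\end{lemma}

\begin{proof}
The equation \eqref{eq:z} gives $(|z|^2)'=2\Lambda\Re(z^2)$ and
$(\Im(z^2))'=-2\xi\Re(z^2)$. Hence
\[
E:=|z|^2+\frac b\xi\Im(z^2)\qquad\text{satisfies}\qquad
E'=2q\Re(z^2)+\frac{b'}\xi\Im(z^2).
\]
Since $(1-\vartheta)|z|^2\leq E\leq2|z|^2$, Gronwall's inequality applies.
\end{proof}

\subsection{Bounds at all frequencies}

We set $\Xi:=2\sup_{y\geq1}b$, so that $\Xi\geq2a$, and
$\omega(\xi):=\sqrt{(\xi_\infty^2-\xi^2)_+}$.

\begin{proposition}[Frequency regimes]\label{prop:z}
For all $y>0$ and $\delta,\eta>0$, one has
\begin{align}
|z(y)|&\leq C\,|\xi|^{-a}&&\text{if }|\xi|\geq\Xi,\label{eq:z1}\\
|z(y)|&\leq C_\eta&&\text{if }\xi_\infty+\eta\leq|\xi|\leq\Xi,\label{eq:z2}\\
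|z(y)|&\leq C_\delta\,e^{(\omega(\xi)+\delta)y}&&\text{if }|\xi|\leq\Xi.\label{eq:z3}
\end{align}
\end{proposition}

\begin{proof}
{\bf 1.} \emph{High frequencies.} Take $y_0=2a/|\xi|\leq1$. For $y\leq y_0$, the
bound \eqref{eq:z1} is contained in \eqref{eq:trivial}. On $[y_0,\infty)$, we have
$b\leq|\xi|/2$ and $\int|b'|\leq|\xi|/2+C$, so Lemma~\ref{lem:energy} gives
$|z(y)|\leq C|z(y_0)|\leq C|\xi|^{-a}$.

\smallskip\noindent{\bf 2.} \emph{Supercritical frequencies.} Choose
$y_0=y_0(\eta)\geq1$ beyond which $b\leq\xi_\infty+\eta/2$. We use
\eqref{eq:trivial} up to $y_0$, and then Lemma~\ref{lem:energy} with
$\vartheta=(\xi_\infty+\eta/2)/(\xi_\infty+\eta)$.

\smallskip\noindent{\bf 3.} \emph{Bounded frequencies.} The real-linear map
$Jz:=-i\xi z+\xi_\infty\overline z$ satisfies $J^2=\xi_\infty^2-\xi^2$. Summing the
exponential series, we get, for $t\geq0$ and uniformly for $|\xi|\leq\Xi$,
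\[
\|e^{tJ}\|\leq(1+t\|J\|)\,e^{\omega t}\leq C_\delta\,e^{(\omega+\delta/2)t}.
\]
Since $z'=Jz+(\Lambda-\xi_\infty)\overline z$, Duhamel's formula and Gronwall's
inequality give
\[
|z(y)|\leq C_\delta\,|z(1)|\exp\Bigl((\omega+\delta/2)\,y
+C_\delta\int_1^y|\Lambda-\xi_\infty|\Bigr),\qquad y\geq1.
\]
The last integral is $o(y)$, because $b\to\xi_\infty$ and $q\in L^1$. With
\eqref{eq:trivial}, this proves \eqref{eq:z3}.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of Theorem~\ref{thm}]
{\bf 1.} \emph{Large densities.} For $\mu\geq1$, we have
$(k')^{-1/2}=B^{-1/4}\sqrt\mu\leq C\sqrt\mu$ and
$y\leq(\sqrt{B_\infty}+\delta)\log\mu+C_\delta$. Moreover,
\[
B_\infty\,\omega(\xi)^2=\bigl(1/4-(1+\xi^2)B_\infty\bigr)_+.
\]
Thus \eqref{eq:z1} and \eqref{eq:z3} give \eqref{eq:large}, after renaming
$\delta$, while \eqref{eq:z1} and \eqref{eq:z2} give \eqref{eq:super}. The power
of $\mu$ in \eqref{eq:large} is largest at $\xi=0$, where it equals
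$1/(1+c_\infty^2)+\delta$. This is less than one for small $\delta$. We obtain the
first bound in \eqref{eq:global} for $\mu\geq1$, with the improved weight.

\smallskip\noindent{\bf 2.} \emph{Small densities.} Let $\mu\leq1$ and $Y=k(1)$.
We use \eqref{eq:trivial} if $y|\xi|\leq Y\Xi$, and \eqref{eq:z1} otherwise. In
both cases, $|z|\leq Cy^a(1+y|\xi|)^{-a}$. Since
$y^a/\sqrt{k'}\leq C\sqrt{A/k'}=CN\leq C\mu$, the first bound in
\eqref{eq:global} follows.

\smallskip\noindent{\bf 3.} \emph{Sobolev norms.} For $0<\kappa\leq1$ and
$0\leq\ell<a-1/2$, rescaling $\xi$ by $\kappa$ shows that
\[
\int_\RR(1+\xi^2)^\ell(1+\kappa|\xi|)^{-2a}\,d\xi\leq C_\ell\,\kappa^{-2\ell-1}.
\]
We take $\kappa=k_{\min}$ and apply Plancherel's identity, with either weight.
This completes the proof of Theorem~\ref{thm}.
\end{proof}

\appendix

\section{Asymptotics of the switching rate}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
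{\bf 1.} \emph{First consequences.} Hyperbolicity gives $\mu<h<2\mu$. The
assertions on $k$ follow from $k'=\sqrt B/\mu$. Near the vacuum,
$c=h\sqrt B/\mu=O(\mu^\theta)$, so that $p=O(\mu^\gamma)$ and $h/\mu\to1$. The
derivative $(\log(N/\mu))'=1/h-1/\mu$ is negative, and is $O(\mu^{\gamma-2})$ at
the vacuum. Hence $N$ is well defined and $N\leq\mu$.

\smallskip\noindent{\bf 2.} \emph{The vacuum.} Call a positive $C^1$ function $u$
on $(0,\mu_0]$ \emph{tame} if it has a positive limit at zero, $u'\in L^1$, and
$\mu u'\to0$. Products and real powers of tame functions are tame. By Step~1,
$N/\mu$ is tame.

Since $(\mu r_-')'$ is integrable, $\mu r_-'$ has a limit at zero, and this limit
vanishes because $r_-'\in L^1$. Hence $g:=\mu^{-\theta}\sqrt B$ is tame, with
$g(0)=\eps\sqrt{\kappa_0}$. The average
\[
\overline g(\mu):=\mu^{-\theta}k(\mu)=\int_0^1g(s\mu)\,s^{\theta-1}\,ds
\]
is also tame, with $\overline g(0)=g(0)/\theta$. Indeed, differentiation under the
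integral gives $\|\overline g\,'\|_{L^1}\leq\|g'\|_{L^1}/\theta$ and
$\mu\overline g\,'\to0$. As $2a\theta=1+\theta$, the function
\[
m:=A/y^{2a}=(N/\mu)^2\,g\;\overline g^{\,-2a}
\]
is tame, with limit $m_0$. Therefore $\Lambda-a/y=\frac12\del_y\log m$ is
integrable near $y=0$, and
\[
y\Bigl(\Lambda-\frac ay\Bigr)=\frac{\overline g}{2g}\,\frac{\mu m'}m\to0.
\]

\noindent{\bf 3.} \emph{Large density.} Let a dot denote the derivative in
$s=\log\mu$, so that $\dot y=\sqrt B$. We introduce $P:=2\mu/h-1>0$ and, for large
$\mu$, $w:=\sqrt{1-4B}$. Since $0<B_\infty<1/4$, both $B$ and $w$ are bounded
below by a positive constant for large $\mu$. Since $r_+'\in L^1$, both $\dot B$
and $\dot w$ belong to $L^1(ds)$. From $h'=1+c^2$ we obtain
\[
\dot P=\tfrac12(w^2-P^2),\qquad\text{hence}\qquad
\frac d{ds}|P-w|\leq-\frac w2\,|P-w|+|\dot w|.
\]
Integrating this inequality shows that $P-w\in L^1(ds)$.

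For large $y$ we choose $b:=w/(2\sqrt B)$. This function has an integrable
derivative and tends to $\sqrt{1/(4B_\infty)-1}=\xi_\infty$. Since
$A=N^2\sqrt B/\mu$, we have $\frac d{ds}\log A=P+\dot B/(2B)$, and therefore
\[
2(\Lambda-b)\,dy=\Bigl(P-w+\frac{\dot B}{2B}\Bigr)ds
\]
is integrable at infinity. It remains to join this choice of $b$ to $a/y$ on
$(0,1]$ by any positive $C^1$ interpolation, and to set $q:=\Lambda-b$.
\end{proof}

\end{document}
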